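\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm,fullpage,enumerate}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Psw}{P_{\mathrm{sw}}}
\newcommand{\pit}{\pi_{\mathrm{T}}}
\newcommand{\kh}{\hat k}
\newcommand{\ko}{k^\circ}
\newcommand{\eps}{\varepsilon}

\title{Switching in Time:\\ {\em Instantaneous Risk and Efficiency of the Switch Criterion}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The switch distribution of van Erven, Gr\"unwald and de Rooij selects models consistently, and its averaged predictions have minimax \emph{cumulative} risk. Its authors asked whether, in nonparametric problems, the rate is also attained without accumulating, and whether it is attained by the \emph{selected} model. We show that both answers are negative for arbitrary estimators, and positive for estimators whose losses are stable over time. For such estimators we prove an oracle inequality for the Kullback--Leibler risk at each single sample size, for averaging and for selection. It applies to histograms for every density bounded away from zero and infinity. For nested Gaussian models we obtain leading constant $1+\eps$ and, with a suitable prior, a remainder of order $(\log\log n)/n$. The switch criterion is therefore strongly consistent like BIC and asymptotically efficient like AIC. The order of this remainder cannot be improved, and for non-nested models the leading constant cannot be brought down to one.
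\end{abstract}

\section{Introduction: Cumulative versus Instantaneous Risk}

Two things are commonly asked of a model selection method. It should find the true model if there is one, and the fitted model should predict the next observation about as well as the best candidate. BIC is designed for the first task and AIC for the second. To combine them, \citet{EGR08}, called EGR below, placed a prior on sequences of models. The resulting switch distribution is consistent (their Theorem~1). In several nonparametric problems, the sum of its risks over the first $n$ predictions is of minimax order (their Theorem~4 and Lemmas~5, 6 and~8).

This guarantee concerns a sum over sample sizes, an average over models, and a rate up to a constant. The classical guarantee for AIC concerns one sample size and one selected model, and its constant is one \citep{Shibata83}. EGR conjectured that the rate persists when the worst case is taken separately at each sample size (their Section~7.1). They posed the rate of the selected model as an open problem (their Section~9, item~2). We address both questions, and also the constant.

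\subsection{The Last Few Switches}

A bound on the code length says little about the posterior at one given time $n$. A switch made just before $n$ has been tested on few observations, so it may lead to a poor model. Once a poor model dominates, a still poorer one can take over, and so on.

We show that such a descent is short. Let $\delta$ be the best available risk and let $h$ be the prior probability of switching at a given time. Every step of the descent costs a factor of about $h/\delta$ in posterior odds. The best model, however, never trails by more than a fixed power of $h/\delta$, because new mass is constantly switched into it. So only a bounded number of steps can occur. In general each step multiplies the risk by a constant, which gives Theorem~\ref{thm:main}. For nested Gaussian models each step multiplies it by $1+\eps$, which gives Theorem~\ref{thm:eff}.

\subsection{Organization}

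Section~\ref{sec:def} recalls the switch distribution. Section~\ref{sec:risk} states the general oracle inequality and applies it to histograms. Section~\ref{sec:adv} proves it, and then states the efficiency theorem and three results that limit further improvement. Section~\ref{sec:earlier} discusses earlier work, and Section~\ref{sec:concl} lists what remains open. Proofs not given in Section~\ref{sec:adv} are in the appendix.

\section{The Switch Distribution for Model Selection and Prediction}\label{sec:def}

\subsection{Preliminaries}

The data $X_1,X_2,\ldots$ have distribution $P^*$. They need not be independent. We write $X^t=(X_1,\ldots,X_t)$, and $\E_t$ for expectation given $X^t$. Logarithms are natural.

Model $k$ comes with an estimator $\bar P_k$, which predicts $X_{t+1}$ by a strictly positive density $p_{k,t}$ that depends on $X^t$. Its loss $D_{k,t}$ is the Kullback--Leibler divergence from the true conditional density $p^*$ of $X_{t+1}$ to $p_{k,t}$. Its \emph{instantaneous risk} after $t$ observations is $r_t(\bar P_k)=\E D_{k,t}$. The risk of any other estimator is defined in the same way. (EGR call this quantity $r_{t+1}$.)

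\subsection{The Switch Distribution}

The prior on sequences of models is determined by $\theta\in(0,1)$ and two distributions $\pi$ and $\pit$ on the positive integers. As in Section~6 of EGR, only finitely many models are available at any time. So we fix nondecreasing caps $N_t\geq1$ and let $\pi_t$ be $\pi$ conditioned on $\{1,\ldots,N_t\}$.

The first model is drawn from $\pi_0$. After each draw, the model is kept forever with probability $1-\theta$. Otherwise a switching time $t$ is drawn from $\pit$, conditioned to be later than the previous one, and a new model is drawn from $\pi_t$. Put
\[
F_t=\pit(T>t),\qquad h_t=\pit(t)/F_{t-1}.
\]
Let $a_t(k)$ be the joint density of $X^t$ and the event that model $k$ predicts $X_{t+1}$ and another switch will follow. Let $b_t(k)$ be the same with no switch to follow. Then $a_0=\theta\pi_0$, $b_0=(1-\theta)\pi_0$, and
\begin{equation}\label{eq:rec}
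\begin{aligned}
u_t&=h_t\textstyle\sum_k a_{t-1}(k)\,p_{k,t-1}(X_t),\\
a_t(k)&=(1-h_t)\,a_{t-1}(k)\,p_{k,t-1}(X_t)+\theta\pi_t(k)u_t,\\
b_t(k)&=b_{t-1}(k)\,p_{k,t-1}(X_t)+(1-\theta)\pi_t(k)u_t .
\end{aligned}
\end{equation}
Write $W_t(k)=a_t(k)+b_t(k)$. The posterior is $w_t(k)=W_t(k)/\sum_jW_t(j)$. The \emph{switch distribution} $\Psw$ predicts by $\sum_kw_t(k)p_{k,t}$. The \emph{switch criterion} selects a maximizer $\kh_t$ of $w_t$, and its risk is $r_t(\kh)=\E D_{\kh_t,t}$.

\subsection{Consistency}

Suppose that the $\bar P_k$ are Bayesian, and that their conditional laws given any initial segment of the data are mutually singular. Theorem~1 of EGR states that $w_n(k^*)\to1$ almost surely, for prior-almost every parameter of any model $k^*$.

Caps $N_t\to\infty$ do not affect this. The proof in their Appendix~A.1 shows that $\sum_{k\ne k^*}W_n(k)$ is negligible compared with the marginal likelihood of model $k^*$. The only property of the prior used for this is that each path has at least a constant times the total probability of its extensions, which remains true. The proof also needs $\sum_kW_n(k)$ to be at least a positive multiple of that marginal likelihood. With caps, this follows, with a random multiple, from a path that switches once, to $k^*$.

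Thus the switch criterion is strongly consistent, in this sense, in both the histogram and the Gaussian application below.

\section{Instantaneous Risk}\label{sec:risk}

\subsection{Restrictions on the Prior}

We call the prior \emph{regular} if, for some $H$, some integer $d\ge1$ and some $\alpha_0\in[1/2,1)$,
\begin{equation}\label{eq:prior}
\pi(k)\ge \frac{k^{-d}}{H},\qquad \sum_k\pi(k)^{\alpha_0}\le H,\qquad \pit(s)\le H\pit(t)\quad\text{for }\tfrac12\le s/t\le2 .
\end{equation}
For instance, $\pi(k)=1/(k(k+1))$ is allowed. Summing the last inequality over $t\le s\le 2t$ gives $h_t=O(1/t)$. It also follows that $F_s\asymp F_t$ and $h_s\asymp h_t$ for $1/2\le s/t\le2$, and that $-\log\pit(t)=O(\log t)$. All priors below are regular. Define
\[
\gamma_n=nh_n\log n,\qquad L_n=\log\Big(2+\frac1{n\pit(n)}\Big)+\gamma_n .
\]
Then $L_n\to\infty$ and $L_n=O(\log n)$.

\begin{example}\label{ex:priors}
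For $\pit(t)=1/(t(t+1))$, both $L_n$ and $\gamma_n$ are of order $\log n$. For the \emph{heavy-tailed prior} $F_t=1/\log\log(t+e^e)$, we have $L_n\asymp\log\log n$ and $\gamma_n\to0$. Both choices meet the requirements of EGR.
\end{example}

\subsection{Stable Estimators}

Fix $n\ge2$ and let $I$ be the set of integers in $[n/2,n]$. The following condition says that, throughout $I$, the loss of estimator $k$ is of a fixed order $\rho_k$, up to a random error $\Xi_t$. We call $\rho_k$ the \emph{level} of model $k$. All model indices are now at most $N_n$.

\paragraph{Condition S.} There are a constant $B\ge1$, numbers $\rho_k\in[k/(Bn),B]$, and $X^t$-measurable variables $\Xi_t\ge0$ with the following property. For all $t\in I$, all $k,k'$, all convex combinations $q$ of the $p_{j,t}$, and all $z\ge2$, with $\alpha=1-1/z$,
\begin{align}
D_{k,t}&\le B(\rho_k+\Xi_t),\tag{S1}\\
\log\E_t\,(q/p_{k',t})^\alpha&\le Bz(\rho_{k'}+\Xi_t),\tag{S2}\\
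\log\E_t\,(p_{k,t}/p_{k',t})^\alpha&\le Bz(\rho_{k'}+\Xi_t)-\rho_k/(Bz).\tag{S3}
\end{align}
Here the densities are evaluated at $X_{t+1}$. We put $\Xi=\max_{t\in I}\Xi_t$.

\medskip
The next lemma gives a simple way to check the condition.

\begin{lemma}\label{lem:bounded}
Suppose that at time $t$, for every $k$, the ratio $p_{k,t}/p^*$ lies in $[1/B',B']$ and
\[
\rho_k/B'-\xi\le\E_t(p_{k,t}/p^*-1)^2\le B'(\rho_k+\xi).
\]
Then (S1)--(S3) hold at time $t$ with $\Xi_t=\xi$, for a $B$ that depends only on $B'$.
\end{lemma}

\subsection{The Oracle Inequality}

\begin{theorem}[Instantaneous oracle inequality]\label{thm:main}
Suppose that the prior is regular and Condition S holds. Let
\[
\delta_n=\min_{k\le N_{\lceil n/2\rceil}}\rho_k+\frac{L_n}{n}+(\E\,\Xi^2)^{1/2}.
\]
There is a constant $C$, depending only on $B$ and the prior, such that
\begin{enumerate}[(a)]
\item $r_n(\Psw)\le C\delta_n$;
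\item $r_n(\kh)\le C(1+\gamma_n)\,\delta_n$;
\item $\frac1n\sum_{0.9n\le t\le n}r_t(\kh)\le C\delta_n$, and $\Prob(D_{\kh_n,n}>u\delta_n)\le C(\log u)/u$ for all $u\ge2$.
\end{enumerate}
\end{theorem}

With the heavy-tailed prior, the average and the selected model both have risk $O(\delta_n)$ at every sample size. For the prior $1/(t(t+1))$, part (b) loses a logarithm, but parts (a) and (c) do not.

\subsection{Histogram Density Estimation}

Let the data be i.i.d.\ with density $p^*$ on $[0,1]$, where $0<c_0\le p^*\le c_1$. Model $k$ has $k$ bins of equal width. On a bin that holds $m$ of the first $t$ observations, its estimator is $p_{k,t}=k(m+1)/(t+k)$. Take caps $N_t\asymp t/\log^2t$.

\begin{corollary}\label{cor:hist}
For every regular prior, uniformly over such densities,
\[
r_n(\Psw)+\frac{r_n(\kh)}{1+\gamma_n}\le C\Big(\min_{k\le N_{\lceil n/2\rceil}}r_n(\bar P_k)+\frac{\log n}{n}\Big).
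\]
On a H\"older ball of exponent $\beta\in(0,1]$, the right side is $O(n^{-2\beta/(2\beta+1)})$. On such a ball we also have $\sum_{t\le n}r_t(\kh)=O(n^{1/(2\beta+1)})$ for every regular prior.
\end{corollary}

Theorem~4 of EGR gives $\sum_{t\le n}r_t(\Psw)=O(n^{1/3})$ for $\beta=1$. The corollary gives $r_n(\Psw)=O(n^{-2/3})$, which proves their conjecture for these histograms. It also answers their question about selection. The answer holds for Kullback--Leibler risk, whereas they expected at most a Hellinger bound.

\section{Instantaneous Risk, Advanced Results}\label{sec:adv}

The letters $C$ and $c$ denote positive constants that depend only on $B$ and the prior. In particular, they do not depend on $z$ or $\alpha$. For bounded $n$, Theorem~\ref{thm:main} follows from (S1), so we may assume that $n$ is large.

Fix any $\delta\ge\delta_n$, and let $\ko\le N_{\lceil n/2\rceil}$ attain the minimum in $\delta_n$. Write $h=h_n$. We will often use that
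\begin{equation}\label{eq:facts}
nh\le C,\qquad h\log n\le\delta,\qquad nhF_n\ge ce^{-L_n},\qquad \#\{k:\rho_k\le\lambda\}\le Bn\lambda .
\end{equation}

\subsection{Comparing Two Sets of Models}

Put $A_t=\sum_ka_t(k)$ and $W_t(g)=\sum_{k\in g}W_t(k)$. For $s\le t$, let $\ell_k(s,t)=\prod_{i=s}^{t-1}p_{k,i}(X_{i+1})$.

A \emph{mixture strategy} $q$ predicts at each time $i$ by an $X^i$-measurable convex combination of the $p_{k,i}$. Its likelihood on the same stretch of data is denoted by $q(s,t)$.

Let $G$ be a set of models that contains $\ko$. We let $V_t$ stand for either of
\[
U_t=\sum_{k\in G}a_t(k),\qquad M_t=\max_{k\in G}a_t(k).
\]

\begin{lemma}\label{lem:paths}
Let $s\le t$ be in $I$ and let $g$ be a set of models. There are mixture strategies $q,q'$ and an $X^s$-measurable probability vector $\nu$ on $G$ such that
\begin{align}
W_s(g)&\le A_s/(\theta F_s),\qquad A_t\le A_s\,q'(s,t),\label{eq:p1}\\
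V_t/F_t&\ge (V_s/F_s)\textstyle\sum_{k\in G}\nu_k\ell_k(s,t),\label{eq:p2}\\
W_t(g)&\le W_s(g)\max_{k\in g}\ell_k(s,t)+C\pi(g)h\,(t-s)A_s\,q(s,t),\label{eq:p3}\\
a_t(k)&\ge c\,\pi(k)h\textstyle\sum_{i=s}^tA_i\,\ell_k(i,t)\qquad(k\le N_s).\label{eq:p4}
\end{align}
\end{lemma}

\begin{proof}
Induction in \eqref{eq:rec} gives $b_t(k)\le(1-\theta)a_t(k)/(\theta F_t)$. Summing \eqref{eq:rec} over $k$ gives $A_t\le u_t/h_t$, which is $A_{t-1}$ times a convex combination of the $p_{k,t-1}(X_t)$. These two facts give \eqref{eq:p1}.

For \eqref{eq:p2}, drop the terms containing $u_i$. Take $\nu$ proportional to $a_s$ if $V=U$, and a point mass at the maximizer if $V=M$. For \eqref{eq:p4}, keep only the terms containing $u_i$, and use $u_i\ge h_iA_i$ and $F_t/F_i\ge c$.

For \eqref{eq:p3}, the paths with no switch in $(s,t]$ contribute at most the first term. Every other path that ends in $g$ is counted in $A_s$ and switches into $g$ during $(s,t]$. The prior probability of such a continuation is at most $\sum_{s<i\le t}h_i\pi_i(g)\le C\pi(g)h(t-s)$. Conditioned on this event, the mixture of continuations is a mixture strategy.
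\end{proof}

From now on, $\Omega_t$ denotes a decreasing sequence of events with $\Omega_t$ determined by $X^t$. We write $\E[Y;\Omega]$ for $\E[Y1_\Omega]$. One-step bounds that hold on these events multiply over a block of observations, by iterated conditioning.

\begin{lemma}[Block Lemma]\label{lem:block}
Let $0<\alpha<1$, let $\tau\geq 1$ be an integer, and let $n/2\le s_0<t\le n$. Suppose that for each block $(s,s+\tau)$ within $[s_0,t]$, each $k'\in G$ and each mixture strategy $q$, the likelihoods on that block satisfy
\begin{equation}\label{eq:blockhyp}
\E_s\Big[\max_{k\in g}(\ell_k/\ell_{k'})^\alpha;\Omega_{s+\tau}\Big]\le\frac12,\qquad
\E_s\big[(q/\ell_{k'})^\alpha;\Omega_{s+\tau}\big]\le C_0 .
\end{equation}
Let $m=\max_{s_0\le s\le t}\E[(A_s/V_s)^\alpha;\Omega_s]$. Then
\[
\E\big[(W_t(g)/V_t)^\alpha;\Omega_t\big]\le Cm\Big\{C_0\big(\pi(g)h\tau\big)^\alpha+F_n^{-1}2^{-(t-s_0)/\tau}\Big\}.
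\]
\end{lemma}

\begin{proof}
Put $Y_s=W_s(g)F_s/(V_sF_n)$, so that $W_s(g)/V_s\le Y_s\le CW_s(g)/V_s$. By \eqref{eq:p2} and \eqref{eq:p3},
\begin{equation}\label{eq:SR}
Y_{s+\tau}\le Y_s\Lambda+Z,\qquad
\Lambda=\frac{\max_{k\in g}\ell_k}{\sum_{k'}\nu_{k'}\ell_{k'}},\qquad
Z=C\pi(g)h\tau\,\frac{A_s}{V_s}\,\frac{q}{\sum_{k'}\nu_{k'}\ell_{k'}} .
\end{equation}
The function $y\mapsto y^{-\alpha}$ is convex, so \eqref{eq:blockhyp} also holds with the mixture in the denominator. Since $y\mapsto y^\alpha$ is subadditive,
\[
\E[Y_{s+\tau}^\alpha;\Omega_{s+\tau}]\le\tfrac12\E[Y_s^\alpha;\Omega_s]+CC_0m(\pi(g)h\tau)^\alpha .
\]
Iterate backwards from $t$ through $\lfloor(t-s_0)/\tau\rfloor$ blocks. At the first of these times use $Y_s\le A_s/(\theta V_sF_n)$, which follows from \eqref{eq:p1}.
\end{proof}

\subsection{The Ladder}

We first bound how far the best model can trail.

\begin{lemma}\label{lem:start}
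Let $\lambda\ge\delta$, $z\ge2$ and $\alpha=1-1/z$. Suppose that on $\Omega_t$ we have $\Xi_i\le\lambda$ for all $i\in I$ with $i\le t$. Then for $0.6n\le t\le n$,
\[
\E\big[(A_t/a_t(\ko))^\alpha;\Omega_t\big]\le Cz^\alpha(\lambda/h)^{(d+1)\alpha}.
\]
\end{lemma}

\begin{proof}
Let $\tau=\lceil1/(z\lambda)\rceil$. This is at most $n/10$, because $n\lambda\ge L_n\to\infty$. By \eqref{eq:p4}, \eqref{eq:p1} and the convexity of $y^{-\alpha}$,
\[
\Big(\frac{A_t}{a_t(\ko)}\Big)^\alpha\le\frac{C}{(\pi(\ko)h\tau)^\alpha}\cdot\frac1\tau\sum_{i=t-\tau+1}^t\Big(\frac{q'(i,t)}{\ell_{\ko}(i,t)}\Big)^\alpha .
\]
By (S2), each summand has expectation at most $e^{2Bz\lambda(\tau-1)}\le e^{2B}$ on $\Omega_t$. Finally, $\ko\le Bn\lambda\le C\lambda/h$, so $\pi(\ko)\ge c(h/\lambda)^d$.
\end{proof}

We now remove the $d+1$ powers of $\lambda/h$ one at a time, raising the level at each step. Let $J=d+2$ and $z_0=1/(1-\alpha_0)$.

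\begin{lemma}[Ladder Lemma]\label{lem:ladder}
There is a constant $C_1$ such that the following holds for all $\lambda\ge\delta$ and $z\ge z_0$. Put $\alpha=1-1/z$ and
\[
\lambda_j=(C_1z^2)^j\lambda,\qquad G_j=\{k:\rho_k\le\lambda_j\},\qquad \Omega_t=\{\Xi_i\le\lambda\text{ for all }i\in I,\ i\le t\}.
\]
Let $U^j_t$ denote $U_t$ for $G=G_j$.
\begin{enumerate}[(i)]
\item Let $G=G_j$, $\rho_k\ge\lambda_{j+1}$ and $t-s_0\ge n/(10J)$. With $m$ as in Lemma~\ref{lem:block},
\[
\E\big[(W_t(k)/V_t)^\alpha;\Omega_t\big]\le Cm\,\big(\pi(k)hz/\rho_k\big)^\alpha .
\]
\item For $0.7n\le t\le n$, we have $\E[(A_t/U_t^J-1)^\alpha;\Omega_t]\le C(hz/\lambda_J)^\alpha\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $C_1\ge4B^2$. For $k'\in G_j$, the right side of (S3) is at most $-\rho_k/(2Bz)$ on $\Omega_t$. Let $\tau=\lceil2Bz/\rho_k\rceil\le3Bz/\rho_k$. Then \eqref{eq:blockhyp} holds for $g=\{k\}$, with $C_0=e^{2Bz\lambda_j\tau}\le e^{3/2}$.

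It remains to absorb the second term in Lemma~\ref{lem:block}. Put $y=n\rho_k/z\ge C_1zL_n$. That term is at most $F_n^{-1}e^{-cy}$, where $c$ does not depend on $C_1$. Since $\pi(k)hz/\rho_k\le C$, $k\le Bn\rho_k$ and $n\rho_k\le y^2$,
\[
(\pi(k)hz/\rho_k)^\alpha\ge c\,\pi(k)h/\rho_k\ge c\,nh\,y^{-2d-2}.
\]
By \eqref{eq:facts}, the ratio of the second term to this quantity is at most $Ce^{L_n-cy}y^{2d+2}$. This is bounded if $C_1$ is large enough.

(ii) Let $t_j=0.6n+jn/(10J)$ and $m_j=\max_{t_j\le s\le n}\E[(A_s/U_s^j)^\alpha;\Omega_s]$. We have
\[
A_t/U_t^{j+1}-1\le\sum_{k\notin G_{j+1}}W_t(k)/U_t^j .
\]
Apply (i) to each term and use $\sum_k\pi(k)^\alpha\le H$. For $t\ge t_{j+1}$ this gives
\begin{equation}\label{eq:rung}
\E\big[(A_t/U_t^{j+1}-1)^\alpha;\Omega_t\big]\le Cm_j(hz/\lambda_{j+1})^\alpha .
\end{equation}
Hence $m_{j+1}\le1+C\eta m_j$, where $\eta=(h/(z\lambda))^\alpha\le C$. Lemma~\ref{lem:start} gives $m_0\le C\eta^{-(d+1)}$, and so $m_{d+1}\le C$. Now use \eqref{eq:rung} with $j=d+1$.
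\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

A fixed exponent $\alpha$ would give too much weight to very poor models. We therefore use a separate ladder for each model $k$ with $\rho_k\ge C_2\delta$. Its parameters are
\[
z=z_k=\max\{z_0,\log(\rho_k/\delta)\}\le C\log n,\qquad \lambda=\sqrt{\delta\rho_k}.
\]
Choose the constant $C_2$ so large that $\lambda_{J+1}\le\rho_k$ for all such $k$. Put
\[
\eps_k=\pi(k)^{\alpha_0}\,\delta/\rho_k,\qquad E_k=\{\Xi^2\le\delta\rho_k\}\subseteq\Omega_n .
\]
The choice of $z$ ensures that $(\pi(k)\delta/\rho_k)^\alpha\le e\,\eps_k$. Also $\sum_k\rho_k\eps_k\le H\delta$. Outside $E_k$ we have $\rho_k<\Xi^2/\delta$. So the complements of the $E_k$ contribute at most $\E\,\Xi^2/\delta$ in total to any expected average of levels.

\paragraph{Averaging.} Let $v_t$ be either $w_t$ or $a_t/A_t$. Then $v_t(k)\le\min\{1,W_t(k)/U_t^J\}$. For $t\ge0.8n$, the two parts of Lemma~\ref{lem:ladder} give $\E[v_t(k);E_k]\le C\eps_k(hz/\delta)^\alpha$. Therefore
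\begin{equation}\label{eq:gibbs}
\E\sum_{\rho_k\ge C_2\delta}v_t(k)\rho_k\le C\delta\Big(\frac{h\log n}{\delta}\Big)^{1/2}+\frac{\E\,\Xi^2}{\delta}\le C\delta .
\end{equation}
By convexity, $r_n(\Psw)\le\E\sum_kw_n(k)D_{k,n}$. Together with (S1) and $\delta=\delta_n$, this proves (a).

\paragraph{Selection.} Take $G=G_J$ and $V=M$. Let $\Gamma_s=\delta+\sum_j\rho_ja_s(j)/A_s$. By \eqref{eq:gibbs}, $\E\Gamma_s\le C\delta$ for $s\ge0.8n$.

The models of level at most $2\Gamma_s$ carry at least half of $A_s$, and there are at most $2Bn\Gamma_s$ of them. So $A_s/M_s\le4Bn\Gamma_s$ if $2\Gamma_s\le\lambda_J$. If instead $2\Gamma_s>\lambda_J$, we use $A_s/M_s\le Bn\lambda_JA_s/U_s^J$. In both cases,
\[
A_s/M_s\le4Bn\Gamma_s+Bn\lambda_J(A_s/U_s^J-1).
\]
By Jensen's inequality, Lemma~\ref{lem:ladder}(ii) and $hz\le C\delta$,
\begin{equation}\label{eq:max}
\E[(A_s/M_s)^\alpha;\Omega_s]\le C(n\delta)^\alpha\qquad(s\ge0.8n).
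\end{equation}
If $\kh_t=k$, then $W_t(k)\ge M_t$. For $t\ge0.9n$, Lemma~\ref{lem:ladder}(i) therefore gives
\begin{equation}\label{eq:map}
\Prob(\kh_t=k,\,E_k)\le\E[(W_t(k)/M_t)^\alpha;\Omega_t]\le C\eps_k(nhz)^\alpha .
\end{equation}
It follows that
\begin{equation}\label{eq:maptail}
\E[\rho_{\kh_n};\,\rho_{\kh_n}\ge C_2\delta]\le C\delta(\gamma_n^{1/2}+\gamma_n)+\E\,\Xi^2/\delta .
\end{equation}
With (S1), this proves (b).

The right side of \eqref{eq:map} is also at most $Cz_k\eps_k$. Sum this over the models with $\rho_k\ge u\delta$, and add $\Prob(\Xi^2>u\delta^2)\le1/u$. With (S1), this gives the tail bound in (c).

\paragraph{Selection, averaged over time.} It remains to remove the factor $z$ from \eqref{eq:map} on average over $t$. Use \eqref{eq:SR} with $g=\{k\}$, $V=M$ and the shorter block length $\tau=\lceil4B/\rho_k\rceil$. By (S3), applied with our $z$ and with $z=2$,
\[
\E_s[\Lambda^\alpha;\Omega_{s+\tau}]\le1,\qquad \E_s[\Lambda^{1/2};\Omega_{s+\tau}]\le\tfrac12 .
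\]
By (S2) and \eqref{eq:max}, $\E[Z^\alpha;\Omega_{s+\tau}]\le C\eps_k$.

The function $\phi(y)=\min\{y^\alpha,y^{1/2}\}$ is increasing and subadditive. Treating $Y_s<1$ and $Y_s\ge1$ separately, we obtain
\[
\tfrac12\Prob(Y_s\ge1,\,\Omega_s)\le\E[\phi(Y_s);\Omega_s]-\E[\phi(Y_{s+\tau});\Omega_{s+\tau}]+C\eps_k .
\]
Sum over $0.9n\le s\le n-\tau$. After telescoping, at most $\tau$ positive terms remain, and each is at most $Cz\eps_k$ by \eqref{eq:map}. The same bound applies to the probabilities at the last $\tau$ times. Since $\tau z\le C/\delta\le Cn$,
\[
\sum_{0.9n\le t\le n}\Prob(\kh_t=k,\,E_k)\le Cn\eps_k .
\]
Multiplying by $\rho_k$, summing over $k$ and using (S1) completes the proof of (c).\qed

\subsection{Example: Efficiency in Nested Gaussian Models}

Let the observations be i.i.d.\ sequences $X_t=(X_{t,j})_{j\ge1}$ with independent coordinates $X_{t,j}\sim N(\mu_j,1)$, where $\mu\in\ell^2$. This is the sequence form of nonparametric regression. Model $k$ states that $\mu_j=0$ for $j>k$. Let $\bar P_k$ be its Bayesian predictive distribution, with independent $N(0,1)$ priors on $\mu_1,\ldots,\mu_k$. Take $N_t=\max\{1,t\}$.

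\begin{theorem}[Efficiency]\label{thm:eff}
Let the prior be regular. For all $\eps>0$ and $B_0>0$ there is a constant $C$ such that, for all $n\ge2$ and $\|\mu\|\le B_0$,
\[
r_n(\Psw)\le(1+\eps)\min_{k\le\lceil n/2\rceil}r_n(\bar P_k)+C\,\frac{L_n}{n}.
\]
If $\gamma_n\to0$, the same bound holds for $r_n(\kh)$.
\end{theorem}

With the heavy-tailed prior the remainder is $O((\log\log n)/n)$. The criterion is then strongly consistent, and
\[
\limsup_{n\to\infty}\frac{r_n(\kh)}{\min_kr_n(\bar P_k)}\le1
\qquad\text{whenever}\qquad
\frac{n\min_kr_n(\bar P_k)}{\log\log n}\to\infty .
\]
This covers every $\mu$ with $\sum_{j>k}\mu_j^2\ge\exp(-e^{o(k)})$. In particular it covers polynomial and exponential decay, and the decay need not be regular.

\subsection{What Cannot Be Improved}

Our first result in this direction shows that some condition on the estimators is needed. Consider the class of densities in Theorem~4 of EGR, which satisfy $c_0\le p^*\le c_1$ and $|(p^*)'|\le c_2$ for fixed $0<c_0<1<c_1$ and $c_2>0$. Its minimax cumulative risk has order $n^{1/3}$.

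\begin{proposition}\label{prop:counter}
For every regular prior without caps, there are estimators such that, over this class,
\[
\sup_{P^*}\sum_{t<n}r_t(\Psw)=O(n^{1/3}),\qquad \sum_{t<n}\sup_{P^*}r_t(\Psw)\ge cn^{1/2},
\]
and such that the selected estimator always predicts the uniform density.
\end{proposition}

So for arbitrary estimators the conjecture of EGR is false, and selection fails even in Hellinger risk. Next, Theorem~\ref{thm:eff} does not extend to all stable estimators.

\begin{proposition}\label{prop:const}
For every regular prior there is an $\eta>0$ with the following property. For all large $n$ there are estimators that satisfy Condition S with $\Xi=0$ and an absolute constant $B$, such that $\min_kr_n(\bar P_k)=n^{-1/2}$, while $r_n(\Psw)$ and $r_n(\kh)$ both exceed $(1+\eta/2)n^{-1/2}$.
\end{proposition}

Finally, the order of the remainder in Theorem~\ref{thm:eff} is forced by strong consistency. This follows from the classical argument of \citet{Farrell64}, which we recall for completeness.

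\begin{proposition}\label{prop:lil}
In the Gaussian setting, suppose that a criterion eventually selects model~1, almost surely, under some $\mu^0$ in model~1 with $\|\mu^0\|<B_0$. Then its worst-case risk over the $\mu$ in model~2 with $\|\mu\|\le B_0$ is not $o((\log\log n)/n)$. On that set, $\min_kr_n(\bar P_k)=O(1/n)$.
\end{proposition}

\section{Relevance and Earlier Work}\label{sec:earlier}

\subsection{Results on Switching}

The journal version of EGR \citep{EGR12} develops the theory of cumulative risk further. The closest result on instantaneous risk is that of \citet{PG18}. For two nested exponential families and a single switch, they show that the switch criterion has worst-case risk $O((\log\log n)/n)$. They use a prior on the switching time with a logarithmic tail, and our heavy-tailed prior follows that idea. \citet{KG20} interpret this rate as a time-robust minimax rate.

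In the nonparametric setting studied here, the best model keeps changing and the number of switches is unbounded. We know of no earlier bound in this setting for the instantaneous risk of $\Psw$, or for the risk of the selected model. Averaging the predictions over time does convert cumulative bounds into instantaneous ones \citep{YB99}, as EGR point out. That device changes the estimator and does not select a model.

\subsection{Other Approaches to the AIC-BIC Dilemma}

\citet{Yang05} showed that a consistent criterion cannot attain the parametric minimax rate. Our bounds agree with this, since $L_n\to\infty$. Criteria built to be consistent in parametric problems and pointwise efficient in nonparametric ones are given by \citet{Ing07}, \citet{ZY15} and \citet{DTY18}, each under its own conditions. The existence of such criteria is therefore known. Theorem~\ref{thm:eff} shows that switching is one of them, and its bound is uniform in $\mu$ and valid for every $n$.

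\subsection{Sources of the Techniques}

Recursion \eqref{eq:rec} is the algorithm of EGR, which builds on \citet{HW98}. Fractional moments of likelihood ratios, combined with summability of $\pi^{\alpha_0}$, are a standard tool for MDL and Bayesian convergence \citep{BC91,Zhang06}. Inequality \eqref{eq:SR} has the form of the Shiryaev--Roberts recursion from change-point detection. The failure of selection in Proposition~\ref{prop:counter} adapts an idea of \citet{PH05}. In Proposition~\ref{prop:const}, many inferior models jointly outweigh the best one, as in \citet{GL07}.

\section{Conclusion and Future Work}\label{sec:concl}

For stable estimators, switching attains the oracle rate at each sample size, both by averaging and by selection. In nested Gaussian models it also attains the oracle constant. The following questions remain.
\begin{enumerate}
\item For $\pit(t)=1/(t(t+1))$, we have the optimal rate for the selected model in probability and on average over time. In expectation at a single $n$, our bound has an extra factor $\log n$. We have not proved efficiency of selection for this prior either.
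\item We have not determined the best leading constant for histograms, and our proof for them uses the cap on the number of bins.
\item The length of the ladder is bounded because $\pi(\ko)$ is only polynomially small. Lists of exponentially many models, as in subset selection, are not covered.
\end{enumerate}

\appendix
\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:bounded}}

Let $u=q/p^*$ and $v=p_{k',t}/p^*$. Both lie in $[1/B',B']$ and have conditional mean one. For $1/2\le\alpha<1$, Taylor's theorem gives
\[
u^\alpha\le1+\alpha(u-1)-2c(u-1)^2/z,\qquad v^{-\alpha}\le1-\alpha(v-1)+C(v-1)^2 .
\]
Moreover $u^\alpha v^{-\alpha}=u^\alpha+v^{-\alpha}-1+(u^\alpha-1)(v^{-\alpha}-1)$. The last product is at most
\[
C|u-1||v-1|\le c(u-1)^2/z+C'z(v-1)^2 .
\]
Hence $\E_t(u/v)^\alpha\le1+Cz\,\E_t(v-1)^2-(c/z)\,\E_t(u-1)^2$, which gives (S2) and (S3). Finally, $-\log v\le-(v-1)+C(v-1)^2$ gives (S1).\qed

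\subsection{Proof of Corollary~\ref{cor:hist}}

Norms are in $L^2[0,1]$. Let $p^*_k$ be the projection of $p^*$ on the $k$-bin step functions, and put $\rho_k=\|p^*-p_k^*\|^2+k/n$. Let $\tilde p_{k,t}$ be the unsmoothed histogram.

For $t\in I$ and $k\le N_n$, every bin has expected count at least $c\log^2n$. By Chernoff's bound, with probability $1-O(n^{-4})$ all these counts are within a factor 2 of their means. On this event, all $\tilde p_{k,t}/p^*$ and $p_{k,t}/p^*$ are bounded above and below. Also $\|p_{k,t}-\tilde p_{k,t}\|\le Ck/n=o(\sqrt{k/n})$.

Let $S=\|\tilde p_{k,t}-p_k^*\|$. The multinomial variances give $(k-c_1)/t\le\E S^2\le k/t$. Moreover, $S$ is the supremum of the centered empirical mean over the step functions of norm one. These functions are bounded by $b=\sqrt k$ and have variance at most $\sigma^2=c_1$. For such a supremum, Talagrand's inequality \citep{Talagrand96,Massart00} states that, for $y>0$,
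\[
\Prob\Big(|S-\E S|>C\sqrt{(\sigma^2+b\,\E S)y/t}+Cby/t\Big)\le Ce^{-y}.
\]
Integrating gives $\operatorname{var}S\le C/n+o(k/n)$. Now take $y=6\log n$ and a union bound over $k$ and $t$. With probability $1-O(n^{-4})$,
\[
|S-\sqrt{k/t}|\le C\sqrt{(\log n)/n}+o(\sqrt{k/n})\qquad\text{for all }k\le N_n,\ t\in I .
\]
By Pythagoras' theorem, the hypotheses of Lemma~\ref{lem:bounded} then hold with $\xi=C(\log n)/n$.

Let $\Xi_t=\xi$ when these hypotheses hold at time $t$, and $\Xi_t=C\log n$ otherwise. The latter value always suffices for (S1)--(S3), because $1/(n+1)\le p_{k,t}\le n$. Thus $(\E\,\Xi^2)^{1/2}\le C(\log n)/n$.

For bounded ratios, $D_{k,n}\ge c\,\E_n(p_{k,n}/p^*-1)^2$. Hence $\rho_k\le C(r_n(\bar P_k)+(\log n)/n)$, and Theorem~\ref{thm:main} gives the inequality. On a H\"older ball, $\rho_k\le Ck^{-2\beta}+k/n$, and we take $k\asymp n^{1/(2\beta+1)}$. For the cumulative bound, apply Theorem~\ref{thm:main}(c) along a geometric sequence of sample sizes.\qed

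\subsection{Proof of Theorem~\ref{thm:eff}}

Constants may now depend on $B_0$. The loss is bounded in expectation for each fixed $n$, so we may again assume that $n$ is large. Densities are taken relative to the law with $\mu=0$.

\paragraph{Losses.} Put $v=1/(t+1)$ and $S_{t,j}=\sum_{i\le t}(X_{i,j}-\mu_j)$. The predictive distribution $p_{k,t}$ has independent normal coordinates. They have variance $1+v$ for $j\le k$ and variance $1$ for $j>k$. Its mean is $\mu+e_k$, where
\[
e_{k,j}=v(S_{t,j}-\mu_j)\quad(j\le k),\qquad e_{k,j}=-\mu_j\quad(j>k).
\]
The formula for the divergence between normal distributions gives
\[
D_{k,t}=\tfrac12\|e_k\|^2(1+O(v))+O(kv^2).
\]
Define $\rho_{k,t}=\frac12(\sum_{j>k}\mu_j^2+k/t)$ and $\rho_k=\rho_{k,n}$. Also define
\[
Q_{k,t}=\sum_{j\le k}(S_{t,j}^2-t),\qquad \Theta_t=\max_{k\le n}\frac{|Q_{k,t}|}{nk^{3/4}} .
\]
The array $Q_{k,t}$ is a martingale in each index, and $\max_{t\le n}|Q_{k,t}|$ is a submartingale in $k$. Applying Doob's inequality twice gives
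\[
\E\max_{k\le K,\,t\le n}Q_{k,t}^8\le C\,\E Q_{K,n}^8\le Cn^8K^4 .
\]
Summing over dyadic $K$ yields $\E\max_{t\le n}\Theta_t^8\le C$.

Young's inequality gives $|Q_{k,t}|\le n(\eta k+\eta^{-3}\Theta_t^4)$. Hence, for every $\eta>0$, all large $n$, all $t\in I$ and all $k\le n$,
\begin{equation}\label{eq:conc}
\max\big\{|D_{k,t}-\rho_{k,t}|,\ |\tfrac12\|e_k\|^2-\rho_{k,t}|\big\}\le\eta\rho_k+C_\eta(1+\Theta_t^4)/n .
\end{equation}

\paragraph{One-step moments.} Let $\zeta$ be standard normal and $f=f_2\zeta^2/2+f_1\zeta+f_0$. If $\beta f_2\le1/2$, then
\[
\log\E e^{\beta f}=\beta f_0-\tfrac12\log(1-\beta f_2)+\frac{\beta^2f_1^2}{2(1-\beta f_2)}\le\beta\,\E f+\beta^2(f_1^2+f_2^2).
\]
Apply this to each coordinate, and write $\Delta_k=\|e_k\|^2+kv^2$. We get
\begin{align}
\log\E_t(p_{k,t}/p_{k',t})^\beta&\le-\beta(D_{k,t}-D_{k',t})+2\beta^2(\Delta_k+\Delta_{k'})&&(0\le\beta\le1),\label{eq:g1}\\
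\log\E_t(p^*/p_{k',t})^\beta&\le\beta D_{k',t}+\beta^2\Delta_{k'}&&(\beta\ge0).\label{eq:g2}
\end{align}
In \eqref{eq:g2} every $\beta\ge0$ is allowed because $f_2\le0$.

The Hellinger affinity between $p_{k,t}$ and $p^*$ is at most $\exp(-\|e_k\|^2/12)$. By log-convexity of moments,
\begin{equation}\label{eq:g3}
\log\E_t(p_{k,t}/p^*)^{\alpha'}\le-(1-\alpha')\|e_k\|^2/6\qquad(1/2\le\alpha'\le1).
\end{equation}

We can now verify Condition S with $\Xi_t=C(1+\Theta_t^4)/n$. Inequality \eqref{eq:conc} with $\eta=1/2$ gives (S1). It also gives $\Delta_k\le C(\rho_k+\Xi_t)$ and $\|e_k\|^2\ge\rho_k-2\Xi_t$. For (S2), apply H\"older's inequality to $(q/p^*)^\alpha(p^*/p_{k',t})^\alpha$, and use $\E_t(q/p^*)\le1$ and \eqref{eq:g2} with $\beta=z-1$. For (S3), use H\"older's inequality with \eqref{eq:g3} at $\alpha'=(1+\alpha)/2$ and \eqref{eq:g2} at $\beta=\alpha\alpha'/(\alpha'-\alpha)\le2z$. Note that $\E\,\Xi^2\le C/n^2$.

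\paragraph{A finer ladder.} Fix $\eps\in(0,1)$ and put
\[
\delta=\min_{k\le\lceil n/2\rceil}\rho_k+C_*L_n/n ,
\]
where $C_*$ is large depending on $\eps$. Then $\delta\ge\delta_n$. Let $\Xi_t'=C_\eps(1+\Theta_t^4)/n\ge\Xi_t$ be the last term of \eqref{eq:conc} for $\eta=\eps/32$. Let $\Omega_t$ be the event that $\Xi'_i\le\eps\delta/32$ for all $i\in I$ with $i\le t$. Then $\Prob(\Omega_n^c)\le C_\eps/(n\delta)\to0$. For $t\ge(1-\eps/32)n$ we have, on $\Omega_t$,
\[
|D_{k,t}-\rho_k|\le(\eps/8)\max\{\rho_k,\delta\}.
\]

Let $\delta\le\lambda\le2^J\delta$, $G=\{k:\rho_k\le\lambda\}$ and $g=\{k:\rho_k>(1+\eps)\lambda\}$. For $k\in g$ and $k'\in G$, the last display gives $D_{k,t}-D_{k',t}\ge\eps\rho_k/4$. Also $\Delta_k+\Delta_{k'}\le C\rho_k$. Take $\beta=c\eps$ with $c$ small. Then \eqref{eq:g1} gives, on $\Omega_t$,
\begin{equation}\label{eq:drift}
\log\E_t(p_{k,t}/p_{k',t})^\beta\le-\beta\eps\delta/8 .
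\end{equation}

Nesting lets us take the maximum over $g$ at constant cost. Fix $k'\in G$ and a block $(s,s+\tau)$, and define
\[
Z_k=(\ell_k/\ell_{k'})^\beta\Big/\prod_{i=s}^{s+\tau-1}\E_i(p_{k,i}/p_{k',i})^\beta .
\]
This is a product of factors, one for each coordinate between $k'$ and $k$. Given $X^s$, the factors are independent and have mean one. So $Z_k$ is a nonnegative martingale as $k$ increases from $k'$, and also as $k$ decreases from $k'$. The maximal inequality gives $\Prob(\max_kZ_k\ge y\mid X^s)\le1/y$ in each direction. Hence $\E_s\max_kZ_k^{1/2}\le4$.

Put $\alpha=\beta/2$. By \eqref{eq:drift},
\[
\E_s\Big[\max_{k\in g}(\ell_k/\ell_{k'})^\alpha;\Omega_{s+\tau}\Big]\le4e^{-\beta\eps\delta\tau/16}.
\]
This is at most $1/2$ for $\tau=\lceil C_\eps/\delta\rceil$. The second half of \eqref{eq:blockhyp} holds with a constant $C_0$ depending on $\eps$, by (S2) with $z=2$ and Jensen's inequality.

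For $(1-\eps/32)n\le s_0\le t-\eps n/(32J)$, Lemma~\ref{lem:block} now gives
\begin{equation}\label{eq:fine}
\E[(W_t(g)/U_t)^\alpha;\Omega_t]\le C_\eps m\big\{(h/\delta)^\alpha+F_n^{-1}e^{-c_\eps n\delta}\big\}\le C_\eps m\,(h/\delta)^\alpha .
\end{equation}
The last step uses $F_n^{-1}\le Ce^{L_n}n\delta\cdot(h/\delta)\cdot(nh)^{-2}(nh)$ in the form given by \eqref{eq:facts}, namely $F_n^{-1}\le Ce^{L_n}nh=Ce^{L_n}n\delta\,(h/\delta)$, together with $n\delta\ge C_*L_n$.

Apply \eqref{eq:fine} at the levels $\lambda=(1+\eps)^j\delta$ for $j=0,\ldots,J-1$, on successive time intervals as in Lemma~\ref{lem:ladder}(ii). Lemma~\ref{lem:start} with $z=2$ and Jensen's inequality give $m_0\le C(\delta/h)^{(d+1)\alpha}$. By \eqref{eq:fine}, $m_{j+1}\le1+C_\eps(h/\delta)^\alpha m_j$. Hence $m_{J-1}\le C_\eps$. For $G=\{k:\rho_k\le(1+\eps)^{J-1}\delta\}$ and $g=\{k:\rho_k>(1+\eps)^J\delta\}$ we conclude that
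\[
\E[(W_n(g)/U_n)^\alpha;\Omega_n]\le C_\eps(h/\delta)^\alpha .
\]

\paragraph{Conclusion.} We have $w_n(g)\le\min\{1,W_n(g)/U_n\}$. If $\kh_n\in g$, then $W_n(g)\ge U_n/|G|\ge cU_n/(n\delta)$. Therefore
\[
\E w_n(g)\le C_\eps(h/\delta)^\alpha+\Prob(\Omega_n^c),\qquad
\Prob(\kh_n\in g)\le C_\eps(nh)^\alpha+\Prob(\Omega_n^c).
\]
The first bound tends to zero uniformly in $\mu$. So does the second if $\gamma_n\to0$. Thus the models in $g$ of level below $C_2\delta$ contribute $o(\delta)$ to the expected level.

The models of higher level contribute at most $CC_*^{-1/2}\delta+o(\delta)$ under averaging, by \eqref{eq:gibbs}. They contribute $o(\delta)$ under selection, by \eqref{eq:maptail}. For large $C_*$ and $n$, both expected levels are therefore at most $((1+\eps)^J+\eps)\delta$.

By \eqref{eq:conc}, $D_{k,n}\le(1+\eps)\rho_k+\Xi_n'$ and $\rho_k\le(1+\eps)r_n(\bar P_k)+C_\eps/n$. The theorem follows after rescaling $\eps$.\qed

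\subsection{Proof of Proposition~\ref{prop:counter}}

For each $j\ge0$, partition $[0,1]$ into $2^j$ equal intervals, indexed by the times $2^j\le t<2^{j+1}$. Call such a time \emph{marked} if its interval contains the mean of the first $2^j$ observations. Also mark $t=0$. Exactly one time is marked in each dyadic block.

Let $q$ predict the uniform density at marked times, and use the histogram with $\lceil t^{1/3}\rceil$ bins at other times. That histogram has cumulative risk $O(n^{1/3})$ over the class \citep{RSY92}. Hence so does $q$.

Let estimator $k$ follow $q$, except that it predicts the uniform density whenever $\kh_t=k$. This is a valid recursive definition, because $w_t$ depends only on predictions made before time $t$. The selected estimator is then always uniform.

For every data sequence, some $k\le n+1$ is not selected at any time before $n$. So the switch likelihood of $X^n$ is at least $cn^{-d}q(0,n)$. The cumulative risk of $\Psw$ therefore exceeds that of $q$ by at most $O(\log n)$.

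At marked times, $\Psw$ is uniform. The class contains $c2^{j/2}$ linear densities that are bounded away from the uniform one in divergence and whose means are $C2^{-j/2}$ apart. By Chebyshev's inequality, there are disjoint sets of times in block $j$, one for each of these densities, such that each density marks a time in its own set with probability at least $1/2$. Hence the sum of $\sup_{P^*}r_t(\Psw)$ over block $j$ is at least $c2^{j/2}$.\qed

\subsection{Proof of Proposition~\ref{prop:const}}

Let $\rho=n^{-1/2}$, and let $N_t=N=\lfloor n^{1/4}\rfloor$ for all $t$. The data are standard normal in $\mathbb R^N$. Put $\rho_1=\rho$ and $\rho_k=(1+\eta)\rho$ for $k\ge2$. Estimator $k$ predicts a normal distribution with identity covariance whose mean is $\sqrt{2\rho_k}$ times the $k$th unit vector. The one exception is at time $n$, when all estimators $k\ge2$ copy estimator~2. Then $D_{k,t}=\rho_k$, and Condition S follows from \eqref{eq:g2} and \eqref{eq:g3} with $v=0$.

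Let $\tau=\lceil1/\rho\rceil$ and $m=\lceil M\log n\rceil$, with $M$ chosen below. Put $s_i=n-(m-i)\tau$. Iterating \eqref{eq:p3} gives
\begin{equation}\label{eq:two}
w_n(1)\le\frac{W_{s_0}(1)\ell_1(s_0,n)}{A_n}+Ch\tau\sum_{i=1}^m\frac{A_{s_{i-1}}q_i(s_{i-1},s_i)\,\ell_1(s_i,n)}{A_n}.
\end{equation}

By \eqref{eq:p1} and \eqref{eq:p4}, the first term is at most $n^{C_3}\ell_1(s_0,n)/\max_k\ell_k(s_0,n)$, where $C_3$ depends only on the prior. Relative to the true likelihood, $\log\ell_k(s_0,n)$ equals $-\rho_km\tau+\sqrt{2\rho_km\tau}\,\zeta_k$, with independent standard normal $\zeta_k$. We have $\max_{k\ge2}\zeta_k=(1+o_P(1))\sqrt{2\log N}$. So the first term is at most $n^{C_3+\eta M-\sqrt M+o_P(1)}$. Choose $\sqrt M=C_3+2$ and $\eta=1/(16M)$. Then this term is below $1/n$ with probability tending to one.

For the sum in \eqref{eq:two}, bound $A_n$ from below by \eqref{eq:p2}, with $G$ the set of all models. Take $\alpha=1/(48M)$. For $t<n$ and every $k$,
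\[
\log\E_t(p_{1,t}/p_{k,t})^\alpha\le(\alpha\eta+3\alpha^2)\rho=\alpha\rho/(8M).
\]
The first block of each summand contributes a bounded factor, by (S2). So each summand has $\alpha$th moment at most $Cn^{\alpha/8+o(1)}$. Since $h\tau\le Cn^{-1/2}$, the second term of \eqref{eq:two} has $\alpha$th moment at most $n^{-3\alpha/8+o(1)}$.

Thus $w_n(1)\le n^{-1/3}<1/N$ with probability tending to one. In that case $\kh_n\ne1$, and the selected model has loss $(1+\eta)\rho$. By $\log y\le y-1$, the loss of $\Psw$ is at least
\[
\rho_2-w_n(1)\big(\E_n(p_{1,n}/p_{2,n})-1\big)=\rho_2-w_n(1)(e^{2\rho_2}-1).
\]
Both risks are therefore at least $(1+\eta-o(1))\rho$.\qed

\subsection{Proof of Proposition~\ref{prop:lil}}

Let $P_0$ be the law under $\mu^0$. Let $\sigma$ be the first time after $n_0$ at which model~1 is not selected, with $n_0$ so large that $P_0(\sigma<\infty)\le1/4$. Put $n_j=\lceil e^{j^2}\rceil$. Let $P_j$ be obtained from $P_0$ by setting $\mu_2^2=(\log j)/n_j$.

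Suppose that the worst-case risk is $o((\log\log n)/n)$. Selecting model~1 incurs a loss of at least $\mu_2^2/2$, so $P_j(\sigma\le n_j)\to1$. The divergence between $P_j$ and $P_0$ on the first $n_{j-1}$ observations tends to zero. Hence the events $E_j=\{n_{j-1}<\sigma\le n_j\}$ satisfy $P_j(E_j)\ge1/2$ for large $j$.

The divergence on $n_j$ observations is $\frac12\log j$. By the data processing inequality, it is at least $\frac12\log(1/P_0(E_j))-\log2$. So $P_0(E_j)\ge1/(4j)$ for all large $j$. This is impossible, because the $E_j$ are disjoint. The last claim of the proposition follows from $r_n(\bar P_2)=O(1/n)$.\qed

\end{document}
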